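\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\phic}{\phi^\circ}
\newcommand{\kp}{\kappa^\phi}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\dist}{\operatorname{dist}}

\title[Convergence of the Area-Preserving Anisotropic Flat Flow]{A Short Proof of Exponential Convergence for the Area-Preserving Anisotropic Flat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Kwon proved that every area-preserving anisotropic flat flow in the plane converges exponentially to a disjoint union of equal Wulff shapes. We give a short proof of their theorem. An exact identity for the Cahn-Hoffman field, valid on every bounded $C^2$ set, replaces the perturbative analysis near the Wulff shape. A single energy comparison replaces the density and covering estimates for the discrete scheme. As a by-product, the anisotropic perimeters also converge exponentially.
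\end{abstract}

\maketitle

\section{Introduction}

This paper concerns planar sets $E_t$ which move with outer normal velocity
\begin{equation}\label{eq:flow}
V_t=\psi^\circ(\nu_{E_t})\,(\lambda_t-\kp_{E_t}).
\end{equation}
The norms $\phi$ and $\psi^\circ$ are the surface tension and the mobility, and the number $\lambda_t$ keeps the area fixed. The curvature $\kp$ is the first variation of
\[
P_\phi(E):=\int_{\partial^*E}\phi(\nu_E)\,d\cH^1 .
\]
At fixed area, $P_\phi$ is minimized by the Wulff shapes $W(x,r):=\{y:\phic(y-x)<r\}$, and disjoint unions of equal Wulff shapes are equilibria of \eqref{eq:flow}. Since smooth solutions can become singular, one works with \emph{flat flows}, which we recall in Section \ref{sec:def}.

\subsection{Long-time behavior of the evolution}
Convergence for convex initial sets was studied in \cite{And,BCCN}. For arbitrary initial sets and isotropic surface tension, Julin and Niinikoski \cite{JN} proved convergence up to translations. Julin, Morini, Ponsiglione and Spadaro \cite{JMPS} then obtained exponential convergence in the plane, and Kim and Kwon \cite{KK} extended this to the class $\cM^{2,1}$ of uniformly elliptic $C^{2,1}$ norms. Our purpose is to give a simpler proof of their result. The notation is explained in Section \ref{sec:prelim}.

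\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{thm:main}
Let $\phi\in\cM^{2,1}$ and let $\psi$ be any norm on $\R^2$. Let $\{E(t)\}_{t\ge0}$ be an area-preserving flat $(\phi,\psi)$-flow from a bounded set of finite perimeter $E_0\subset\R^2$. There is a disjoint union $E_\infty=\bigcup_{j=1}^dW(x_j,r)$ with $|E_\infty|=|E_0|$ and $P_\phi(E_\infty)\le P_\phi(E_0)$, and there are $A,C_0>0$, such that
\begin{equation}\label{eq:main}
\sup_{E(t)\Delta E_\infty}d^\psi_{E_\infty}\le Ae^{-t/C_0}\qquad\text{for all }t\ge0.
\end{equation}
The constant $C_0$ depends only on $\phi$, $L_\psi$, $|E_0|$ and $P_\phi(E_0)$.
\end{theorem}

We keep the strategy of \cite{JMPS}, which is also followed in \cite{KK} and in the crystalline work \cite{Kim}: a quantitative Alexandrov theorem serves as a {\L}ojasiewicz inequality for the discrete flow. In \cite{JMPS,KK} that theorem is proved by bounding the number and size of the components, writing each one as a normal graph over a Wulff shape, and expanding area and perimeter to second order. The following version needs none of these steps.

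\begin{theorem}[Quantitative Alexandrov Theorem]\label{thm:qat}
Let $\phi\in\cM^{2,1}$, let $E\subset\R^2$ be a bounded open set of class $C^2$, and let $\lambda\in\R$. Put $w:=|W(0,1)|$, $\ell:=\cH^1(\partial E)$ and $\eps:=\int_{\partial E}|\kp_E-\lambda|\,d\cH^1$.
\begin{enumerate}
\item[(i)] For some integer $\chi$,
\[
\big|P_\phi(E)-2\lambda|E|\big|\le \ell\eps,\qquad
\big|P_\phi(E)^2-4\chi w|E|\big|\le(\ell^2+2|E|)\,\eps^2 .
\]
\item[(ii)] If $\lambda>0$ and $L_\phi\eps<1$, then each component $\Omega_j$ of $E$ has a \emph{center} $y_j$ with
\[
W\Big(y_j,\frac{1-L_\phi\eps}{\lambda}\Big)\subset\Omega_j\subset W\Big(y_j,\frac{1+L_\phi\eps}{\lambda}\Big).
\]
\end{enumerate}
\end{theorem}

Part (i) assumes no smallness and follows from the identity \eqref{eq:identity}. Part (ii) is weaker than the $C^{1,1/2}$ description in \cite[Theorem 1.2]{KK}, but it is all that the flow requires.

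The identity has classical relatives. It computes the discriminant of a Steiner polynomial, as studied for convex curves in \cite{GO}, and Hurwitz \cite{Hur} already bounded the isoperimetric deficit by the area of an auxiliary curve, the evolute. For a single closed curve and isotropic $\phi$, Nagasawa and Nakamura \cite{NN} used Fourier series to bound the deficit by the squared $L^2$ oscillation of the curvature, also without smallness. The vector field that we use appears in the stability estimates of \cite{dSP} as well.

The proof also yields the convergence of the energies. This was shown for isotropic $\phi$ in \cite{JMPS} and was left open in \cite{KK}.

\begin{corollary}\label{cor:per}
In Theorem \ref{thm:main}, after enlarging $A$, we have $|P_\phi(E(t))-P_\phi(E_\infty)|\le Ae^{-t/(2C_0)}$ for all $t\ge0$.
\end{corollary}

\subsection{The Flat Flow}\label{sec:def}
We use the scheme of \cite{KK}, which derives from \cite{ATW,LS,MSS}. Let $m:=|E_0|>0$. Given $h>0$, choose $E_k$, for $k=1,2,\dots$, to be any minimizer of
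\begin{equation}\label{eq:scheme}
G\mapsto P_\phi(G)+\frac1h\int_G\sd^\psi_{E_{k-1}}\,dx+\frac1{\sqrt h}\big||G|-m\big|
\end{equation}
among bounded sets of finite perimeter, and set $E^{(h)}(t):=E_{\lfloor t/h\rfloor}$. A family $\{E(t)\}_{t\geq 0}$ is an \emph{area-preserving flat $(\phi,\psi)$-flow} if, along some sequence $h_n\to0$, we have $|E^{(h_n)}(t)\Delta E(t)|\to0$ for every $t\ge0$.

The dynamical part of our proof is also shorter than that of \cite{JMPS,KK}. The two velocity bounds that we need go back to \cite{LS,MSS}, and we obtain both from one competitor. Steps which violate the area constraint need not be counted and discarded, and an eventually constant energy is not a separate case. Finally, we use no $L^1$ continuity in time: one barrier inequality gives both the convergence of the centers and the uniform estimate \eqref{eq:main}. The idea of passing from good times to all times by a barrier is taken from \cite{JN}.

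Beyond textbook facts on sets of finite perimeter \cite{Mag}, the only result we quote is the classical $C^1$ regularity of almost minimizers (Theorem \ref{thm:reg}), on which \cite{KK} also relies.

\subsection{Outline of the Paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:qat} proves Theorem \ref{thm:qat}. Section \ref{sec:flat} contains the estimates for the discrete flow. Theorem \ref{thm:main} and Corollary \ref{cor:per} are proved in Section \ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
A set of finite perimeter is identified with its set of points of density one. For a norm $\phi$, we write $\phic$ for the dual norm and $L_\phi$ for the least constant with $L_\phi^{-1}|x|\le\phi(x)\le L_\phi|x|$. The same bounds hold for $\phic$. The function $d^\psi_F(x):=\inf_{y\in\partial F}\psi(x-y)$ is $L_\psi$-Lipschitz. The signed distance $\sd^\psi_F$ equals $-d^\psi_F$ in $F$ and $d^\psi_F$ elsewhere.

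We put $W:=W(0,1)$ and $w:=|W|$. Wulff shapes are open, so disjoint ones may be tangent. Since $\phic$ is a norm, for $a,b>0$ we have
\begin{equation}\label{eq:balls}
\begin{aligned}
W(x,a)\subset W(y,b)&\iff\phic(x-y)\le b-a,\\
W(x,a)\cap W(y,b)=\emptyset&\iff\phic(x-y)\ge a+b.
\end{aligned}
\end{equation}
The Wulff inequality states that $P_\phi(E)\ge2\sqrt{w|E|}$, with equality for Wulff shapes.

\subsection{Anisotropic perimeter and curvature}
A norm $\phi$ belongs to $\cM^{2,1}$ if $\gamma(\theta):=\phi(\cos\theta,\sin\theta)$ is of class $C^{2,1}$ and $\gamma+\gamma''>0$. In that case the Cahn-Hoffman map $\nabla\phi$ is a $C^1$ diffeomorphism of the unit circle onto $\partial W$, and its derivative in $\theta$ is $(\gamma+\gamma'')(-\sin\theta,\cos\theta)$. Its inverse is the Gauss map of $W$, so $\partial W$ is a $C^2$ curve of positive curvature.

The boundary of a bounded open $C^1$ set $E$ is a finite disjoint union of Jordan curves. We parametrize them by arclength as $x(s)$, with $E$ on the left. With $a\wedge b:=a_1b_2-a_2b_1$, the outer normal $\nu$ satisfies $a\cdot\nu=a\wedge x'$ for all $a$. The \emph{Cahn-Hoffman field} $\xi:=\nabla\phi(\nu)$ satisfies
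\[
\phic(\xi)=1,\qquad \xi\wedge x'=\xi\cdot\nu=\phi(\nu).
\]
Suppose now that $E$ is $C^2$, with curvature $\kappa$ and normal angle $\theta$. Then $\kp_E:=(\gamma+\gamma'')(\theta)\,\kappa$, and the chain rule gives
\begin{equation}\label{eq:frenet}
\xi'=\kp_E\,x'.
\end{equation}
In particular $W(x,\rho)$ has $\kp\equiv1/\rho$. Comparing the Euclidean curvatures of tangent curves, and using that $\phi$ is even, we get at any $y\in\partial E\cap\partial W(x,\rho)$
\begin{equation}\label{eq:touch}
\kp_E(y)\le\frac1\rho\ \text{ if }W(x,\rho)\subset E,\qquad
-\kp_E(y)\le\frac1\rho\ \text{ if }W(x,\rho)\cap E=\emptyset.
\end{equation}

\section{Quantitative Alexandrov Theorem}\label{sec:qat}

\noindent\textbf{Proof of Theorem \ref{thm:qat}:}
On each boundary curve $\Gamma_j$, let $z:=\xi-\lambda x+c_j$, where the constant vector $c_j$ is chosen so that $z$ vanishes at some point of $\Gamma_j$. By \eqref{eq:frenet} we have $z'=(\kp_E-\lambda)x'$, so
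\begin{equation}\label{eq:z}
\sup_{\partial E}|z|\le\int_{\partial E}|z'|=\eps .
\end{equation}

(i) Write $P:=P_\phi(E)$. Integration by parts and Green's formula give
\[
\int_{\partial E}x\wedge\xi'=\int_{\partial E}\xi\wedge x'=P,\qquad
\int_{\partial E}x\wedge x'=2|E|,\qquad
\int_{\partial E}\xi\wedge\xi'=2\chi w .
\]
Here $\chi\in\Z$ is the total number of times that $\xi$ winds around $\partial W$. The constants $c_j$ contribute nothing to integrals against $x'$ or $z'$ over closed curves. Therefore
\[
\int_{\partial E}z\wedge x'=P-2\lambda|E|,\qquad
\int_{\partial E}z\wedge z'=2\big(\chi w-\lambda P+\lambda^2|E|\big).
\]
Eliminating $\lambda$, we arrive at
\begin{equation}\label{eq:identity}
P^2-4\chi w|E|=\Big(\int_{\partial E}z\wedge x'\Big)^2-2|E|\int_{\partial E}z\wedge z' .
\end{equation}
By \eqref{eq:z}, the two integrals are at most $\ell\eps$ and $\eps^2$ in absolute value. This proves (i).

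(ii) Put $y_j:=c_j/\lambda$, so that $\lambda(x-y_j)=\xi-z$ on $\Gamma_j$. On this curve,
\[
|\lambda\phic(x-y_j)-1|\le L_\phi\eps,\qquad
\lambda(x-y_j)\wedge x'\ge\phi(\nu)-\eps>0 .
\]
By the second inequality, the polar angle about $y_j$ increases along $\Gamma_j$. So the Jordan curve $\Gamma_j$ runs counterclockwise and encloses $y_j$. By the first inequality, the region $\Omega_j$ that it encloses lies between the two stated Wulff shapes.

Since all the curves run counterclockwise, $1_E$ and $\sum_j1_{\Omega_j}$ have the same jumps. Both vanish near infinity, so they agree off $\partial E$. Hence the $\Omega_j$ are disjoint, and they are the components of $E$. \hfill$\Box$

\section{The Flat Flow}\label{sec:flat}

From now on, $c$ and $C$ denote positive constants which depend only on $\phi$, $L_\psi$, $m$ and $P_\phi(E_0)$, and $h$ is smaller than such a constant. Define
\[
J_k:=P_\phi(E_k)+\frac{1}{\sqrt h}\big||E_k|-m\big|,\qquad
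D_k:=\int_{E_k\Delta E_{k-1}}d^\psi_{E_{k-1}}\,dx,
\]
and $J(t):=J_{\lfloor t/h\rfloor}$. The integral in \eqref{eq:scheme} differs from $\int_{G\Delta E_{k-1}}d^\psi_{E_{k-1}}dx$ by a quantity independent of $G$. Comparing $E_k$ with $E_{k-1}$ thus gives
\begin{equation}\label{eq:diss}
J_k+\frac{D_k}{h}\le J_{k-1}\le J_0=P_\phi(E_0).
\end{equation}
In particular, $m/2\le|E_k|\le2m$ and $D_k\le Ch$.

\subsection{Regularity}
We quote the interior regularity theorem for elliptic integrands \cite{Alm,SSA,Bom}; see also \cite{DPM}. Its singular set is empty in the plane.

\begin{theorem}\label{thm:reg}
Let $\phi\in\cM^{2,1}$ and let $E\subset\R^2$ be a bounded set of finite perimeter. Suppose that for each disk $B$ there is $\Lambda$ such that $P_\phi(E)\le P_\phi(G)+\Lambda|E\Delta G|$ whenever $E\Delta G\Subset B$. Then $E$ is an open set of class $C^1$.
\end{theorem}

\begin{lemma}[Euler-Lagrange equation]\label{lem:el}
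For $k\ge1$, the set $E_k$ is open and of class $C^2$, and there is $\lambda_k\in\R$ with
\begin{equation}\label{eq:el}
\kp_{E_k}=\lambda_k-\frac1h\sd^\psi_{E_{k-1}}\quad\text{on }\partial E_k .
\end{equation}
If $|E_k|\ne m$, then $|\lambda_k|=h^{-1/2}$.
\end{lemma}

\begin{proof}
The function $v:=h^{-1}\sd^\psi_{E_{k-1}}$ is continuous, hence locally bounded, so Theorem \ref{thm:reg} applies to $E_k$. Taking the first variation of \eqref{eq:scheme}, we find
\[
\int_{\partial E_k}\big(\xi\wedge X'+(v-\lambda_k)\,X\wedge x'\big)\,ds=0\qquad\text{for all }X\in C^1_c(\R^2;\R^2),
\]
where $X'$ is the derivative of $X$ along the boundary. If $|E_k|=m$, then $\lambda_k$ is the Lagrange multiplier of the area constraint. Otherwise the penalty is differentiable at $E_k$, and $\lambda_k=\pm h^{-1/2}$.

Thus $\xi'=(\lambda_k-v)x'$ in the sense of distributions, and so $\xi$ is $C^1$. Since the Cahn-Hoffman map is a $C^1$ diffeomorphism, $\nu$ is $C^1$ too. Now \eqref{eq:el} follows from \eqref{eq:frenet}.
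\end{proof}

\subsection{Velocity and energy estimates}

\begin{lemma}\label{lem:step}
Let $k\ge1$ and $u:=d^\psi_{E_{k-1}}$. Then
\[
\int_{\partial E_k}u^2\,d\cH^1\le CD_k,
\]
and $E_k$ coincides with $E_{k-1}$ in $\{u>Ch^{1/4}\}$.
\end{lemma}

\begin{proof}
Write $E:=E_k$ and $F:=E_{k-1}$. For $s>0$, put
\[
S_s:=(E\Delta F)\cap\{u>s\},\qquad a(s):=\cH^1\big((E\Delta F)\cap\{u=s\}\big).
\]
For a.e.\ $s$ we have $a(s)<\infty$ and $\cH^1(\partial E\cap\{u=s\})=0$. For such $s$, use the competitor $G:=E\Delta S_s$, which equals $E$ in $\{u\le s\}$ and $F$ in $\{u>s\}$. As $1_F$ is locally constant in $\{u>0\}$,
\[
P_\phi(G)\le P_\phi(E;\{u<s\})+L_\phi a(s).
\]
Also $G\Delta F=(E\Delta F)\setminus S_s$, and the areas of $G$ and $E$ differ by at most $|S_s|$. The minimality of $E$ therefore gives
\begin{equation}\label{eq:trunc}
P_\phi(E;\{u>s\})+\int_{S_s}\Big(\frac uh-\frac1{\sqrt h}\Big)dx\le L_\phi a(s).
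\end{equation}

Multiply \eqref{eq:trunc} by $2s$ and integrate over $s>0$. By Fubini's theorem and the coarea formula,
\[
\int_{\partial E}u^2\phi(\nu)\,d\cH^1\le\int_{E\Delta F}u\Big(2L_\phi|\nabla u|+\frac u{\sqrt h}-\frac{u^2}h\Big)dx\le\Big(2L_\phi L_\psi+\frac14\Big)D_k .
\]
This is the first claim.

For $s\ge\sqrt h$, the integral in \eqref{eq:trunc} is nonnegative. So the perimeter of $S_s$ is at most $\cH^1(\partial E\cap\{u>s\})+a(s)\le Ca(s)$. By the isoperimetric inequality and the coarea formula, the nonincreasing function $V(s):=|S_s|$ satisfies
\[
\sqrt{V(s)}\le Ca(s)\le-CV'(s)\qquad\text{for a.e. }s\ge\sqrt h.
\]
Hence $\sqrt V$ decreases at rate at least $c$ until it vanishes. Since $V(\sqrt h)\le D_k/\sqrt h\le C\sqrt h$, we get $V(Ch^{1/4})=0$. This proves the second claim.
\end{proof}

For $k\ge1$, set $\eps_k:=\int_{\partial E_k}|\kp_{E_k}-\lambda_k|\,d\cH^1$. By \eqref{eq:el}, the Cauchy-Schwarz inequality, Lemma \ref{lem:step} and \eqref{eq:diss}, we have $h\eps_k^2\le CD_k/h\le C(J_{k-1}-J_k)$. Therefore
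\begin{equation}\label{eq:sum}
\sum_{kh\in(s,t]}h\eps_k^2\le C\big(J(s)-J(t)\big)\qquad\text{for }0\le s<t.
\end{equation}
Averaging, we see that if $t-s\ge2h$, then
\begin{equation}\label{eq:avg}
\eps_k^2\le C\,\frac{J(s)-J(t)}{t-s}\quad\text{for some $k$ with }kh\in(s,t].
\end{equation}

\begin{lemma}\label{lem:loj}
For every $k\ge1$,
\[
|J_k-2m\lambda_k|\le C\eps_k,\qquad\dist(J_k^2,\,4wm\Z)\le C\eps_k^2 .
\]
Moreover, $|E_k|=m$ whenever $\eps_k<1$.
\end{lemma}

\begin{proof}
If $|E_k|=m$, this is Theorem \ref{thm:qat}(i). Otherwise $|\lambda_k|=h^{-1/2}$, and the same theorem gives $mh^{-1/2}\le J_0+C\eps_k$. As $h$ is small, it follows that $\eps_k\ge ch^{-1/2}\ge1$. Both inequalities are then trivial.
\end{proof}

\subsection{Barrier estimates}
For a fixed point $x$, let $\rho_k:=\min_{y\in\partial E_k}\phic(y-x)$.

\begin{lemma}\label{lem:barrier}
There is a constant $C_1$ with the following property. If $\rho_{k-1}\ge C_1h^{1/4}$, then $x$ lies in both or neither of $E_{k-1}$ and $E_k$, we have $\rho_k\ge\rho_{k-1}/2$, and
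\[
\rho_{k-1}-\rho_k\le
\begin{cases}
Ch\,(1/\rho_k-\lambda_k)_+&\text{if }x\in E_k,\\
Ch\,(1/\rho_k+\lambda_k)_+&\text{if }x\notin E_k.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $y\in W(x,\rho_{k-1})$ we have $d^\psi_{E_{k-1}}(y)\ge c\,(\rho_{k-1}-\phic(y-x))$. If $C_1$ is large, Lemma \ref{lem:step} then shows that $E_k$ and $E_{k-1}$ coincide in $W(x,\rho_{k-1}/2)$. This gives the first two claims.

For the last claim, assume $\rho_k<\rho_{k-1}$ and choose $y\in\partial E_k\cap\partial W(x,\rho_k)$. The points $x$ and $y$ lie on the same side of $\partial E_{k-1}$. If $x\in E_k$, then \eqref{eq:el} and \eqref{eq:touch} give
\[
c\,(\rho_{k-1}-\rho_k)\le d^\psi_{E_{k-1}}(y)=h\big(\kp_{E_k}(y)-\lambda_k\big)\le h\,(1/\rho_k-\lambda_k).
\]
If $x\notin E_k$, then instead $d^\psi_{E_{k-1}}(y)=h(\lambda_k-\kp_{E_k}(y))\le h(\lambda_k+1/\rho_k)$.
\end{proof}

\begin{corollary}\label{cor:outer}
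Let $\tau>0$ satisfy $C_1h^{1/4}\le\sqrt\tau$. If $k\geq 0$ and $0\le(l-k)h\le\tau$, then
\[
E_l\subset E_k+C(\tau+\sqrt\tau)\,W .
\]
\end{corollary}

\begin{proof}
Lemma \ref{lem:loj} gives $|\lambda_j|\le C(1+\eps_j)$. By \eqref{eq:sum} and Cauchy-Schwarz,
\[
\sum_{k<j\le l}h|\lambda_j|\le C(\tau+\sqrt\tau).
\]
Let $x\notin E_k$. As long as $\rho_{j-1}\ge\sqrt\tau$, Lemma \ref{lem:barrier} gives $x\notin E_j$ and $\rho_{j-1}-\rho_j\le Ch(2/\sqrt\tau+|\lambda_j|)$. For $k<j\le l$, these losses add up to at most $C'(\tau+\sqrt\tau)$, with $C'$ a constant. So $\rho_k\ge(C'+1)(\tau+\sqrt\tau)$ implies $x\notin E_l$ by induction.
\end{proof}

\section{Long-term Convergence}\label{sec:long}

Fix a flat flow $E(t)$ and its approximations. We take $h=h_n$ and usually omit $n$ from the notation. Passing to a subsequence does not change $E(t)$, so we may assume that $p_i:=\lim_nJ(i)$ exists for every integer $i\ge0$.

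\begin{lemma}[Decay of the energy]\label{lem:energy}
The $p_i$ decrease to $P_d:=2\sqrt{wmd}$ for some integer $1\le d\le C$. Moreover,
\[
p_i-P_d<\delta_i^2,\qquad\text{where }\delta_i:=Kq^i .
\]
Here $q\in(0,1)$ depends only on $\phi$, $L_\psi$, $m$ and $P_\phi(E_0)$, while $K>0$ may depend on the flow.
\end{lemma}

\begin{proof}
Take $k$ from \eqref{eq:avg} for the interval $(i,i+1]$. Since $J(i+1)\le J_k\le J(i)\le J_0$, Lemma \ref{lem:loj} gives
\[
\dist\big(J(i+1)^2,4wm\Z\big)\le C\eps_k^2+J_k^2-J(i+1)^2\le C\big(J(i)-J(i+1)\big).
\]
Letting $n\to\infty$, we obtain
\[
\dist(p_{i+1}^2,4wm\Z)\le C(p_i-p_{i+1}).
\]
The $p_i$ are nonincreasing, and they are bounded away from zero by the Wulff inequality. The right side tends to zero, so their limit is $P_d$ for some integer $d\ge1$. Since $P_d\le p_0=P_\phi(E_0)$, we have $d\le C$.

For large $i$, the left side equals $p_{i+1}^2-P_d^2$. Hence $p_{i+1}-P_d\le C(p_i-p_{i+1})$, that is,
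\[
p_{i+1}-P_d\le\frac{C}{1+C}\,(p_i-P_d).
\]
The claim follows with $q^2=C/(1+C)$.
\end{proof}

Let $r:=2m/P_d$. Then $c\le r\le C$ and $dwr^2=m$.

\begin{lemma}[Trapping between Wulff shapes]\label{lem:trap}
There is $i_0$ such that, for each $i\ge i_0$ and all $n$ large depending on $i$, there are points $x^i_1,\dots,x^i_d\in E^{(h)}(i+1)$ with
\begin{equation}\label{eq:centers}
\phic(x^i_j-x^i_l)\ge2r-C\delta_i\quad(j\ne l),\qquad\phic(x^{i+1}_j-x^i_j)\le C\delta_i,
\end{equation}
and such that for all $t\in[i+1,i+2]$,
\begin{equation}\label{eq:trap}
\bigcup_{j=1}^dW(x^i_j,r-C\delta_i)\subset E^{(h)}(t)\subset\bigcup_{j=1}^dW\big(x^i_j,r+C\delta_i^{1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
We choose $i_0$ so that $\delta_{i_0}$ is smaller than a suitable constant. The constants below do not depend on $i_0$, $i$, $n$ or $K$. For large $n$, Lemma \ref{lem:energy} gives $|J(t)-P_d|\le\delta_i^2$ on $[i,i+2]$. By Lemma \ref{lem:loj} and \eqref{eq:sum},
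\begin{equation}\label{eq:lambda}
|\lambda_k-1/r|\le C(\eps_k+\delta_i)\ \text{ for }kh\in(i,i+2],\qquad
\sum_{kh\in(i,i+2]}h|\lambda_k-1/r|\le C\delta_i .
\end{equation}

\emph{Step 1: the shape at a good time.}
Call $k$ \emph{$\eta$-good} if $kh\in(i,i+2]$ and $\eps_k\le\eta$, where $\eta\ge\delta_i$ is smaller than a suitable constant. For such $k$ we have $|E_k|=m$ and $|\lambda_k-1/r|\le C\eta$. By Theorem \ref{thm:qat}(ii), the components of $E_k$ and their centers satisfy
\begin{equation}\label{eq:good}
W(y_j,r-C\eta)\subset\Omega_j\subset W(y_j,r+C\eta).
\end{equation}
Each component thus has area $m/d+O(\eta)$, so there are exactly $d$ of them.

By \eqref{eq:avg}, there is a $C\delta_i$-good step $k_i$ with $k_ih\in(i,i+\frac12]$. Let $x^i_1,\dots,x^i_d$ be the centers of $E_{k_i}$. The first inequality in \eqref{eq:centers} follows from \eqref{eq:good} and \eqref{eq:balls}.

\emph{Step 2: the inner shapes persist.}
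Apply Lemma \ref{lem:barrier} at $x=x^i_j$, and put $a_k:=(r-\rho_k)_+$. By Step 1, $x\in E_{k_i}$ and $a_{k_i}\le C\delta_i$. As long as $x\in E_{k-1}$ and $a_{k-1}\le r/2$, the lemma gives $x\in E_k$ and $\rho_k\ge r/4$. Then $1/\rho_k-1/r\le4a_k/r^2$, and hence
\[
a_k\le a_{k-1}+Ch\big(a_k+|\lambda_k-1/r|\big).
\]
For $kh\le i+2$, the discrete Gr\"onwall inequality and \eqref{eq:lambda} yield $a_k\le C\delta_i\le r/2$, so the induction continues. We conclude that
\begin{equation}\label{eq:inner}
W(x^i_j,r-C\delta_i)\subset E_k\qquad\text{for }k_i\le k\le(i+2)/h .
\end{equation}
This contains the first inclusion in \eqref{eq:trap}.

\emph{Step 3: matching the centers.}
Let $k\ge k_i$ be $\eta$-good. The connected set in \eqref{eq:inner} lies in a single component $\Omega_l$ of $E_k$. By \eqref{eq:good} and \eqref{eq:balls}, it follows that $\phic(x^i_j-y_l)\le C\eta$. Since the points $x^i_j$ are at least $r$ apart in the norm $\phic$, the map $j\mapsto l$ is injective, hence bijective. After relabeling the $y_l$,
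\begin{equation}\label{eq:match}
\phic(x^i_j-y_j)\le C\eta,\qquad E_k\subset\bigcup_{j=1}^dW(x^i_j,r+C\eta).
\end{equation}

Taking $k=k_{i+1}$ and $\eta=C\delta_i$, we can label the points $x_j^{i+1}$ so that the second inequality in \eqref{eq:centers} holds.

Finally, let $t\in[i+1,i+2]$. By \eqref{eq:avg}, there is a $C\delta_i^{1/2}$-good step $k$ with $kh\in(t-\delta_i,t]$, and $k>k_i$ because $\delta_i\le\frac12$. Now \eqref{eq:match} and Corollary \ref{cor:outer} with $\tau=\delta_i$ give the second inclusion in \eqref{eq:trap}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}:}
By Corollary \ref{cor:outer} with $k=0$, the sets $E^{(h_n)}(t)$ stay in a fixed disk for $t$ bounded and $n$ large. Along a diagonal subsequence, each $x^i_j$ therefore converges as $n\to\infty$, and we denote the limit by the same symbol. The limits satisfy \eqref{eq:centers}. Since $\delta_i$ is geometric, $x^i_j$ converges as $i\to\infty$ to a point $x_j$, and
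\[
\phic(x^i_j-x_j)\le C\delta_i,\qquad\phic(x_j-x_l)\ge2r\quad(j\ne l).
\]
Thus $E_\infty:=\bigcup_{j=1}^dW(x_j,r)$ is a disjoint union, with
\[
|E_\infty|=dwr^2=m,\qquad P_\phi(E_\infty)=2dwr=P_d\le P_\phi(E_0).
\]

Letting $n\to\infty$ in \eqref{eq:trap}, we find for $i\ge i_0$ and $t\in[i+1,i+2]$ that
\begin{equation}\label{eq:final}
\bigcup_{j=1}^dW(x_j,r-\sigma)\subset E(t)\subset\bigcup_{j=1}^dW(x_j,r+\sigma),\qquad\sigma:=C\delta_i^{1/2}.
\end{equation}
These inclusions hold at first up to null sets. After enlarging $C$ they hold everywhere, because $E(t)$ is its set of density points.

By \eqref{eq:final}, every point of $E(t)\Delta E_\infty$ lies within $\psi$-distance $C\sigma$ of some $\partial W(x_j,r)$, and these curves are contained in $\partial E_\infty$. This proves \eqref{eq:main} for $t\ge i_0+1$, with $C_0=2/\log(1/q)$. For $t\le i_0+1$ the sets $E(t)$ lie in a fixed disk, so it suffices to enlarge $A$. \hfill$\Box$

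\medskip

\noindent\textbf{Proof of Corollary \ref{cor:per}:}
By lower semicontinuity, $P_\phi(E(t))\le p_i$ for $t\ge i$. This gives the upper bound, and it shows that we need only consider large $t$.

For the lower bound, take $t$ and $\sigma$ as in \eqref{eq:final}, and let $U_j$ be the closure of $W(x_j,r+\sigma)$. For $j\ne l$, a line separates $W(x_j,r)$ from $W(x_l,r)$. Hence $U_j\cap U_l$ is covered by a cap of $U_j$ and a cap of $U_l$, each of height at most $C\sigma$. These caps have diameter at most $C\sqrt\sigma$, because $\partial W$ has positive curvature.

Remove from $E(t)$ at most $C$ open disks of radius $C\sqrt\sigma$ which cover all the sets $U_j\cap U_l$. This raises $P_\phi$ by at most $C\sqrt\sigma$. What remains consists of $d$ pieces at positive distance from one another, each of area at least $m/d-C\sigma$. Applying the Wulff inequality to each piece, we obtain $P_\phi(E(t))\ge P_d-C\sqrt\sigma$, as required. \hfill$\Box$

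\end{document}
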